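\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{thmintro}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\RR}{\mathbf{R}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\F}{\ensuremath{\mathcal{F}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hess}{\operatorname{Hess}}
\newcommand{\grad}{\operatorname{grad}}

\begin{document}

\title[Singular Riemannian Foliations and Finite Volume]{Singular Riemannian Foliations on Nonpositively Curved Manifolds of Finite Volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct complete nonpositively curved manifolds of finite volume that carry singular Riemannian foliations with sections and with singular leaves of any prescribed isoparametric type. We also construct Riemannian foliations on complete manifolds of finite volume and bounded negative curvature. Thus the nonexistence theorems of T\"oben, Lytchak and Zeghib for compact manifolds fail in finite volume. Under pinched negative curvature, on the other hand, we prove that finite volume excludes all nontrivial singular Riemannian foliations. In addition we give a short proof of Cartan's fixed point theorem for foliations, with no assumption on sections.
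\end{abstract}

\maketitle

\section{Introduction}
A singular Riemannian foliation (see definition \ref{srf}) is a partition of a Riemannian manifold into equidistant submanifolds. The basic examples come from isometric actions, Riemannian submersions and isoparametric submanifolds; see \cite{molino} and \cite{gw}. We call it {\it trivial} if it has only one leaf or if all leaves are points.\par
In nonpositive curvature such foliations are plentiful on simply connected manifolds and scarce on compact ones. T\"oben \cite{toeben} showed that a proper singular Riemannian foliation with sections on a compact nonpositively curved manifold has no singular leaves. He asked whether compact negatively curved manifolds carry any nontrivial singular Riemannian foliation. Lytchak \cite{lytchak} removed the assumptions of properness and sections and, using Zeghib's theorem on regular foliations \cite{zeghib}, showed that they do not.\par
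The homogeneous model for these results is Bochner's theorem that Killing fields are parallel. In nonpositive sectional curvature it needs only completeness and finite volume, because the length of a Killing field is convex along geodesics and almost every geodesic is recurrent. One would therefore expect finite volume to be enough for foliations as well. Our main result shows that it places no restriction at all on the type of singular leaves.
\begin{thmintro}
For every $q\geq 1$ there is a complete nonpositively curved manifold $N^{3q}$ of finite volume with a Riemannian submersion onto the Euclidean space $\RR^q$ whose fibres are compact and connected. Every singular Riemannian foliation of $\RR^q$ pulls back to a singular Riemannian foliation of $N$, and a compact isoparametric foliation pulls back to one with compact leaves and flat sections.
\end{thmintro}
We obtain this as Theorem \ref{mainthm} at the end of section \ref{sec:examples}. Concentric circles in $\RR^2$, for instance, give a $6$-manifold of finite volume that is foliated by the tubes around a compact leaf of codimension two. The same construction shows that negative curvature does not exclude foliations either.
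\begin{thmintro}
There are complete $3$-manifolds of finite volume with $-1\leq\sec<0$ that admit a Riemannian submersion onto a circle. One of them is diffeomorphic to the complement of the figure eight knot.
\end{thmintro}
A more general statement is Theorem \ref{thmcusp}. In these examples some curvatures tend to zero at infinity, and this cannot be avoided.
\begin{thmintro}
Every singular Riemannian foliation of a complete manifold of finite volume with $-k^2\leq\sec\leq-1$ is trivial.
\end{thmintro}
Section \ref{sec:pinched} is devoted to this result, Theorem \ref{thmpinched}. Before that, in section \ref{sec:hadamard}, we look at compact leaves in the simply connected case. There T\"oben's global description of foliations on Hadamard manifolds holds without sections (Theorem \ref{thmcartan}).\par
The examples start from the singular Sol metric of a pseudo-Anosov map, see \cite{ct}. Nguyen Phan \cite{phan}, following an idea of Hamenst\"adt, obtained negatively curved metrics of finite volume on the infinite cyclic cover of a fibred hyperbolic $3$-manifold by shrinking it slowly towards both ends. We borrow this idea. The difficulty is to keep the fibres equidistant while they shrink: some curvatures then vanish along the singular orbits, so that a perturbation argument is not available, and we rely on an exact cancellation at singularities with three prongs. Negatively curved cusps with a direction that does not collapse, as in the second theorem, go back to \cite{fujiwara} and \cite{as}.

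\section{Compact Leaves in Hadamard Manifolds}\label{sec:hadamard}
\begin{definition}[\cite{molino}]\label{srf}
A partition $\F$ of a complete, connected Riemannian manifold into connected, injectively immersed submanifolds, the {\it leaves}, is a {\it singular Riemannian foliation} if
\begin{enumerate}
\item every vector tangent to a leaf extends to a smooth vector field tangent to all leaves;
\item a geodesic normal to one leaf is normal to every leaf it meets.
\end{enumerate}
We write $L_x$ for the leaf through $x$. Leaves of maximal dimension are {\it regular}, the others {\it singular}, and $\F$ is {\it proper} if its leaves are closed and embedded. A {\it section} is a complete totally geodesic submanifold that meets all leaves, always orthogonally. We say that $\F$ {\it has sections} if each normal space of a regular leaf is the tangent space of a section.
\end{definition}
By (1) the closure of a leaf is a union of leaves. Condition (2) has the following consequence.
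\begin{lemma}\label{extremal}
Let $\F$ be a singular Riemannian foliation of an Hadamard manifold $X$ and $A$ a nonempty closed union of leaves. Then $\min_{y\in A}d^2(\cdot,y)$ is constant on each leaf. If $A$ is compact, so is $\max_{y\in A}d^2(\cdot,y)$.
\end{lemma}
\begin{proof}
Suppose that the extremum at $x$ is attained in $y$. The segment from $y$ to $x$ is normal to $L_y\subset A$, hence to $L_x$. So the differential of $d^2(\cdot,y)$ vanishes on $T_xL_x$. The one-sided directional derivative of a minimum (maximum) of a compact family of smooth functions is the minimum (maximum) of the derivatives of those members that attain it. In our case it is zero in all directions tangent to leaves.
\end{proof}
The first statement is the well-known equidistance of leaves: $d(x,L)=d(L_x,L)$ for every leaf $L$, closed or not. By lifting, it holds on every complete nonpositively curved manifold. The second statement lets us repeat Cartan's argument for compact groups.
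\begin{thm}\label{thmcartan}
Let $\F$ be a proper singular Riemannian foliation of an Hadamard manifold $X$ with a compact leaf $L$. Then the circumcenter $o$ of $L$ is a leaf. The pullback of $\F$ by $\exp_o$ is invariant under homotheties, so $\F$ is diffeomorphic to its infinitesimal foliation on $T_oX$.
\end{thm}
\begin{proof}
The point $o$ is the only minimum of the proper, strictly convex function $\max_{y\in L}d^2(\cdot,y)$. By Lemma \ref{extremal} we get $L_o=\{o\}$, and all other leaves lie in distance spheres about $o$. For $x\neq o$ and $\lambda>0$ write $\lambda x=\exp_o(\lambda\exp_o^{-1}x)$. If $y\in L_x$, then $d(y,L_{\lambda x})=d(x,L_{\lambda x})=|1-\lambda|\,d(o,x)$. The only point of the sphere of radius $\lambda\, d(o,x)$ at this distance from $y$ is $\lambda y$. Hence $\lambda y\in L_{\lambda x}$.
\end{proof}

\section{Pinched Negative Curvature}\label{sec:pinched}
The following two facts are proved in \cite{lytchak}; the second one rests on \cite{zeghib}.
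\begin{thm}[Lytchak]\label{thmlytchak}
A singular Riemannian foliation of an Hadamard manifold for which the distances between leaves are bounded has only one leaf. A singular Riemannian foliation of a compact negatively curved manifold is trivial.
\end{thm}
Now let $N=\Gamma\backslash X$ be complete and noncompact, of finite volume, with $-k^2\leq\sec\leq-1$. We recall its structure from \cite{eberlein} and \cite{bgs}. Outside a compact set $N$ consists of finitely many ends $\Gamma_\xi\backslash\{b\leq 0\}$. Here $b$ is a Busemann function of a point $\xi\in\partial X$, called a {\it cusp point}, and the stabilizer $\Gamma_\xi$ preserves $b$ and acts cocompactly on each of its level sets. Every $\Gamma$-orbit in $\partial X$ is dense. The bound $\sec\leq-1$ gives $\hess b\geq g-db^2$. It also implies that a ray contained in $\{b\leq0\}$ converges to $\xi$, and that two rays to $\xi$ starting on the same horosphere have distance tending to zero.\par
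Let $\F$ be a singular Riemannian foliation of $N$ and lift it to $X$. By equidistance $\bar d(x,y):=d(x,L_y)$ is a $\Gamma$-invariant pseudometric on $X$ with $\bar d\leq d$. We call a unit speed geodesic $\sigma$ {\it minimal} if $\bar d(\sigma(s),\sigma(s'))=|s-s'|$ for all $s,s'$. Minimal geodesics are normal to the leaves, and limits of minimal geodesics are minimal. A shortest segment from a point to the closure of a leaf is minimal.
\begin{lemma}\label{ray}
If $\bar d$ is unbounded, some minimal ray converges to a cusp point.
\end{lemma}
\begin{proof}
{\sc Case 1}: The distances between the leaves in $N$ are unbounded. Shortest segments from a fixed point of $N$ to the closures of more and more distant leaves subconverge to a ray of $N$ that realizes the distance between any two leaves it meets. Its lift is minimal. The ray eventually stays in one end, so its lift converges to a cusp point.

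{\sc Case 2}: There is $R$ such that each leaf in $N$ meets each ball of radius $R$. Fix a cusp point $\xi$ with Busemann function $b$. For each positive integer $i$ choose the endpoints $x_i,y_i$ and the midpoint $z_i$ of a minimal segment of length $6i$, so that
$$
\bar d(x_i,z_i)=\bar d(z_i,y_i)=3i,\qquad \bar d(x_i,y_i)=6i.
$$
These equations persist if we apply an element of $\Gamma$ to all three points, or move $z_i$ in its leaf. We may therefore assume $|b(z_i)+i|\leq R$. Shortest segments from $z_i$ to the closures of $L_{x_i}$ and $L_{y_i}$ have total length $6i$, so they fit together to a minimal geodesic $\sigma_i:[-3i,3i]\to X$ with $\sigma_i(0)=z_i$. Orient it such that $(b\circ\sigma_i)'(0)\geq0$. The Hessian estimate gives $b(\sigma_i(s))\geq b(z_i)+\log\cosh s$ for $s\geq0$. For large $i$ the geodesic thus reaches $\{b=0\}$, for the first time at some $s_i\geq i-R$. Reverse $\sigma_i|[0,s_i]$ and use $\Gamma_\xi$ to move its initial point into a fixed compact set. A limit of these segments is a minimal ray in $\{b\leq0\}$.
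\end{proof}

\begin{proposition}\label{cuspray}
If a minimal ray $\gamma$ converges to a cusp point $\xi$, then all leaves are points.
\end{proposition}
\begin{proof}
Normalize the Busemann function by $b(\gamma(t))=-t$ and consider its analogue for $\bar d$,
$$
\beta(x)=\lim_{t\to\infty}\big(\bar d(x,\gamma(t))-t\big).
$$
We have $|\beta(x)-\beta(y)|\leq\bar d(x,y)$ and $\beta(\gamma(t))=-t$. For $g\in\Gamma_\xi$ the distance from $g\gamma(t)$ to $\gamma(t)$ tends to zero, so $\beta$ is $\Gamma_\xi$-invariant. Since $\Gamma_\xi$ is cocompact on $\{b=0\}$ and flowing towards $\xi$ does not increase distances, there is $R$ such that for all $t\geq0$ each point of $\{b=-t\}$ is within distance $R$ of $\Gamma_\xi\gamma(t)$. Hence
$$
|\beta-b|\leq R\quad\mbox{on }\{b\leq0\}.
$$
Let $b(x)<-2R$. Shortest segments from $x$ to the closure of $L_{\gamma(t)}$ subconverge for $t\to\infty$ to a minimal ray $\sigma$ with $\beta(\sigma(s))=\beta(x)-s$. As long as $\sigma$ lies in $\{b\leq0\}$, we have $b(\sigma(s))\leq b(x)+2R-s<0$. So $\sigma$ never leaves this horoball, and it is the ray from $x$ to $\xi$.\par
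Every geodesic converging to $\xi$ enters $\{b<-2R\}$. By what we have just seen and condition (2) it is normal to all leaves it meets. The same holds for every point of the dense set $\Gamma\xi$. So at each point the unit normal vectors of the leaf are dense in the unit sphere, and the leaf is a point.
\end{proof}
Theorem \ref{thmlytchak} covers compact $N$ and bounded $\bar d$. Together with Lemma \ref{ray} and Proposition \ref{cuspray} we have shown:
\begin{thm}\label{thmpinched}
Every singular Riemannian foliation of a complete manifold of finite volume with $-k^2\leq\sec\leq-1$ is trivial.
\end{thm}

\section{Examples of Finite Volume}\label{sec:examples}
We begin with a curvature criterion for equidistant surfaces. Let $t$ be a function without critical points on an oriented $3$-manifold, $T$ a vector field with $Tt=1$, and $h=\langle\cdot,\cdot\rangle$ a smooth family of metrics on the level surfaces of $t$. Let $\eps(t)$ be a positive function and $\kappa=-\eps'/\eps$. For $\rho>0$ let $g_\rho$ be the metric that induces $\rho^2\eps^2h$ on the level surfaces and has $T$ as their unit normal field. Then $t$ is a Riemannian submersion.\par
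From now on norms, gradients, Hessians, the Laplacian $\Delta$, the connection $\nabla$ and the Gauss curvature $K$ refer to $h$. With $\mathcal L$ the Lie derivative and $e_1,e_2$ a positive $h$-orthonormal frame we put
$$
S=\tfrac12h^{-1}\mathcal L_Th-\kappa,\qquad m=\mathcal L_TS+S^2,\qquad C=(\nabla_{e_1}S)e_2-(\nabla_{e_2}S)e_1,
$$
and for $s\in\RR$ and $v$ tangent to a level surface
$$
Q(s,v)=-Ks^2+2s\langle C,v\rangle+\langle mv,v\rangle.
$$
None of these depends on $\rho$.
\begin{lemma}\label{criterion}
Suppose that $\eps S$ is bounded and that $Q(s,v)\geq cs^2$ for a constant $c>0$. Then for small $\rho$ the metric $g_\rho$ has nonpositive sectional curvature, and negative sectional curvature wherever $Q$ is positive definite.
\end{lemma}
\begin{proof}
For $g_\rho$ the tensor $S$ is the covariant derivative of $T$, and $\mathcal L_TS$ agrees with the covariant derivative of $S$ along $T$. Let $\lambda=\rho\eps$. Every tangent plane has an orthonormal basis of the form $e_1/\lambda$, $\cos\alpha\, e_2/\lambda+\sin\alpha\, T$. By the equations of Gauss, Codazzi and Riccati its curvature is
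$$
(\lambda^{-2}K-\det S)\cos^2\alpha+2\lambda^{-1}\langle C,e_1\rangle\cos\alpha\sin\alpha-\langle me_1,e_1\rangle\sin^2\alpha.
$$
This equals $-Q(s,v)-\lambda^2(\det S)s^2$ with $s=\lambda^{-1}\cos\alpha$ and $v=-\sin\alpha\,e_1$. It is at most $-Q(s,v)/2$ once $\rho^2\eps^2|\det S|\leq c/2$.
\end{proof}
The form $Q$ is simple when $T$ moves a fixed surface by a gradient flow.
\begin{lemma}\label{gradient}
Let $(D,h)$ be an oriented surface, $w$ a function on $\RR\times D$, $V=\grad w$ and $T=\partial_t+V$. Then $S=\hess w-\kappa$ and
$$
Q(s,v)=-K\,(s-v\wedge V)^2+P(v,v),
$$
where $v\wedge V$ is the oriented area spanned by $v$ and $V$, and
$$
P=\hess\big(\partial_tw+\tfrac12|V|^2-2\kappa w\big)+(\kappa^2-\kappa')h.
$$
\end{lemma}
\begin{proof}
Let $H=\nabla V$. Then $S=H-\kappa$ and $\mathcal L_VH=\nabla_VH$, so
$$
m=\partial_tH+\nabla_VH+H^2-2\kappa H+\kappa^2-\kappa'.
$$
The identity $(\nabla_vH)v'-(\nabla_{v'}H)v=R(v,v')V$ gives $\langle C,v\rangle=K\,v\wedge V$. It also gives
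$$
\hess(\tfrac12|V|^2)(v,v)=\langle\nabla_v(HV),v\rangle=\langle(\nabla_VH+H^2)v,v\rangle+K(v\wedge V)^2.
$$
Thus $\langle mv,v\rangle=P(v,v)-K(v\wedge V)^2$, and the claim follows.
\end{proof}

Next we describe two surfaces that will replace the tip of a flat cone of angle $p\pi$, where $p\geq2$ is an integer. Both have a metric $h=dr^2+j(r)^2d\theta^2$, $\theta\in\RR/2\pi\ZZ$, with
$$
0<j'\leq p/2,\qquad 0\leq jj''\leq1/2,\qquad j'=p/2\ \mbox{ for }r\geq r_1.
$$
For the {\it cap} we take $p=3$, $r\geq0$, and $j=\sinh r$ as long as $j\leq1/2$. For the {\it cusp} we take any $p$, $r\in\RR$, and $j=e^r$ as long as $j\leq1/2$. Such functions exist: continue $j$ by solving $jj''=\chi(r)$ with a smooth function $0\leq\chi\leq1/2$. If $\chi$ stays equal to $1/2$, then $j'^2=\log j+\mathrm{const}$ is unbounded, so we can cut off $\chi$ in such a way that $j'$ ends at $p/2$. In both models $K\leq0$, and $K=-1$ on the {\it core} $\{j\leq1/2\}$. We only use the part $D=\{r\leq r_1+1\}$.\par
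Let $z=\exp(\int dr/j+i\theta)$. This is a conformal coordinate, also at the center of the cap, where it is a multiple of $\tanh(r/2)e^{i\theta}$. We choose the constant of integration such that $h=|d\zeta|^2$ for $r\geq r_1$, where $\zeta=z^{p/2}$. Put
$$
f=\tfrac12\mathrm{Re}\,z^p,\qquad G=\tfrac12|\grad f|^2,\qquad \nu=\frac{p\,|z|^p}{2j^2}.
$$
The function $\nu$ is bounded on $D$. On the cap it is comparable to $r$, and on the cusp it tends to zero because $|z|$ is a multiple of $\exp(-e^{-r})$ on the core. From $(\log|z|)'=1/j$ we find that $|\grad f|=\nu j$ and that $\hess f$ has the eigenvalues $\pm(p-j')\nu$. The function $G$ is radial with $G'=\nu^2j\,(p-j')$, so $\hess G$ has the eigenvalues
$$
G''=\nu^2\big((p-j')(2p-3j')-jj''\big)\quad\mbox{and}\quad G'j'/j=\nu^2(p-j')j'.
$$
As $p-j'\geq1$ and $2p-3j'\geq1$, we conclude
\begin{equation}\label{convex}
\hess G\geq\tfrac12\nu^2\min(1,j')\,h.
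\end{equation}

We apply Lemma \ref{gradient} to $w=af+\kappa u$ with the following data. For the cusp nothing depends on time: $\eps=a=1$, $\kappa=0$ and $u=0$. For the cap let $u$ be a smooth radial function equal to $r^2/2$ on the core and to zero for $r\geq r_1$, and let
$$
\eps=(1+t^2)^{-1/2},\qquad a=A\eps,
$$
with a constant $A\geq10$. Then $\kappa=t\eps^2$ and $\kappa'=(1-t^2)\eps^4$. So in both cases
\begin{equation}\label{time}
a'=-\kappa a,\qquad |\kappa|\leq a/A,\qquad |\kappa'|\leq a^2/A^2,\qquad \eps a\leq A.
\end{equation}
\begin{lemma}\label{model}
If $A$ is large enough, there is a constant $c$ such that on $\RR\times D$, for the cap as well as for the cusp,
$$
P\geq\tfrac14a^2\nu^2\min(1,j')\,h,\qquad |V|^2h\leq cP,\qquad |V|+|S|\leq ca.
$$
\end{lemma}
\begin{proof}
For the cusp $P=\hess G$, $|V|=\nu j$ and $S=\hess f$. The claims follow from (\ref{convex}), since $j^2/\min(1,j')$ is bounded on $D$.\par
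For the cap we insert $w$ into the formula for $P$. Using $a'=-\kappa a$ we obtain
$$
P=a^2\hess G+\kappa'E_1+\kappa^2E_2+\kappa aE_3,\qquad S=a\hess f+\kappa E_1,
$$
with the time independent tensors
\begin{align*}
E_1&=\hess u-h,\\
E_2&=\hess\big(\tfrac12|\grad u|^2-2u\big)+h,\\
E_3&=\hess\big(\langle\grad u,\grad f\rangle-3f\big).
\end{align*}
On the core $E_2=-E_1=O(r^2)$. Because $p=3$, there we also have
$$
\langle\grad u,\grad f\rangle-3f=3f\cdot\Big(\frac r{\sinh r}-1\Big),
$$
a smooth function that vanishes to fifth order at the center. So $E_3=O(r^3)$. Since $D$ is compact and $\nu$ is comparable to $r$, we get $|E_i|\leq c_0\nu^2$ with $c_0$ independent of $A$. On the cap $j'\geq1$, and (\ref{convex}) and (\ref{time}) yield $P\geq(\frac12-3c_0/A)\,a^2\nu^2h$. This is the first claim if $A\geq12c_0$. The others follow, because $|V|$ and $|S|$ are at most a constant times $a\nu$.
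\end{proof}
We fix such an $A$. Now we come to the global construction. Let $\Sigma$ be a closed oriented surface with a flat cone metric and $Z$ a nonempty finite set that contains the cone points. We assume that $\Sigma\setminus Z$ has an atlas of Euclidean coordinates $(x,y)$ whose changes are of the form $\pm\mathrm{id}+\mathrm{const}$, and that each point of $Z$ has an angle $p\pi$ with $p\geq2$. Let $\phi$ be a homeomorphism of $\Sigma$ that preserves $Z$ and has derivative $\pm\mathrm{diag}(e^\ell,e^{-\ell})$, $\ell>0$, in these coordinates. We call $\phi$ a {\it pseudo-Anosov map of} $(\Sigma,Z)$.
\begin{example}\label{pa}
The symmetric matrix $\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$ defines a pseudo-Anosov map of the torus $\RR^2/\ZZ^2$ with $Z=\{0\}$. The mapping torus of its restriction to the complement of $Z$ is the complement of the figure eight knot.\par
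The matrix also acts on the quotient of the torus by $\pm\mathrm{id}$, a sphere with four cone points of angle $\pi$. Let $\Sigma$ be the threefold cyclic cover of this sphere with local monodromies $1,1,2,2\in\ZZ/3$ at these points. It has genus two and four cone points, all of angle $3\pi$; let $Z$ consist of them. There are only finitely many threefold covers branched over the four points, so a power of the matrix lifts to a pseudo-Anosov map of $(\Sigma,Z)$.
\end{example}
On $\RR\times\Sigma$ consider the metrics $e^{2\tau}dx^2+e^{-2\tau}dy^2$ on the fibres $\{\tau\}\times\Sigma$ and the vector field $Y=\partial_\tau$. Both are invariant under $\Phi(\tau,\cdot)=(\tau-\ell,\phi(\cdot))$. Hence the discs of some fixed radius about the points of $Z$ are disjoint flat cones in every fibre. After scaling $\Sigma$ this radius is as large as we like. On such a disc let $\zeta=e^\tau x+ie^{-\tau}y$, centered at the tip, and $z=\zeta^{2/p}$. In the coordinates $(\tau,z)$ the fibre metric is $|d\zeta|^2$, and $Y=\partial_\tau+\grad f$ because $Y\zeta=\bar\zeta$.\par
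We can therefore replace a tube about each component of $\RR\times Z$ by $\RR\times D$, glued in along $r_1\leq r\leq r_1+1$, with its fibre metric $h$ and with $Y=\partial_\tau+\grad f$. We do this in one of two ways: either we use cusps throughout, or all angles are $3\pi$ and we use caps throughout. The result is a smooth $3$-manifold $B$ with a submersion $\tau:B\to\RR$, a fibre metric $h$, and vector fields $Y$ and $U=\grad u$, the latter extended by zero. The coordinate $z$ is unique up to $p$-th roots of unity, and these preserve $h$, $f$ and $u$. So $\Phi$ acts on $B$ and preserves $h$, $Y$ and $U$. Let $B_1\subset B$ be the complement of the sets $\{j<1/4\}$. Its quotient by $\Phi$ is compact.\par
Define $t$ on $B$ by $\tau=\int_0^ta$, that is, $\tau=t$ for cusps and $\tau=A\operatorname{arsinh}t$ for caps. Put
$$
T=aY+\kappa U.
$$
Then $Tt=1$, and in the tubes $T=\partial_t+\grad w$ as in Lemma \ref{model}. Where $h$ is flat, $Q$ does not dominate $s^2$. A small conformal change repairs this.
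\begin{proposition}\label{global}
There is a $\Phi$-invariant fibre metric $\tilde h$ on $B$, equal to $h$ outside $B_1$, such that for small $\rho$ the metric $g_\rho$ defined by $T$, $\tilde h$ and $\eps$ has nonpositive sectional curvature. Away from the centers of the caps the curvature is negative.
\end{proposition}
\begin{proof}
First we estimate the form $Q$ of $h$. Outside the tubes $K=0$ and $C=0$, the tensor $S$ has the eigenvalues $\pm a-\kappa$, and $m$ has the eigenvalues $a^2\mp3\kappa a+\kappa^2-\kappa'\geq a^2/2$. In the tubes we use Lemmas \ref{gradient} and \ref{model} together with
\begin{equation}\label{square}
s^2\leq2(s-v\wedge V)^2+2|V|^2|v|^2.
\end{equation}
On $\{j\geq1/4\}\subset D$ the functions $\nu$ and $j'$ have positive lower bounds, and we obtain $c_1>0$ with
\begin{equation}\label{outer}
Q(s,v)\geq c_1\big(|K|s^2+a^2|v|^2\big)\quad\mbox{on }B_1.
\end{equation}
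Outside $B_1$ we have $K=-1$ and $|V|^2h\leq cP$. There (\ref{square}) gives $Q(s,v)\geq c_2s^2$ with $c_2>0$, and $Q$ is positive definite where $\nu>0$.\par
On each fibre of $B_1$, a compact surface with boundary, solve $\Delta\psi_0=1$ with boundary values zero. The solution is unique, so $\psi_0$ is $\Phi$-invariant, and it is smooth on $B_1$. Multiply it in the tubes by a cutoff function of $r$ that vanishes for $j\leq1/3$ and equals $1$ for $j\geq1/2$. We get a smooth invariant function $\psi$ on $B$ with support in $B_1$. Since $\Delta\psi=1$ outside the cores and $K=-1$ on them,
\begin{equation}\label{laplace}
\Delta\psi\geq1-c_3|K|
\end{equation}
for some $c_3$. Let $\tilde h=e^{2\delta\psi}h$ with $0<\delta\leq1$, and mark its quantities by a tilde. Then
$$
\tilde K=e^{-2\delta\psi}(K-\delta\Delta\psi),\qquad\tilde S=S+\delta\,T\psi,
$$
$$
\tilde m=m+\delta\,TT\psi+2\delta(T\psi)S+\delta^2(T\psi)^2.
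$$
The objects $h,Y,U,\psi$ are invariant under $\Phi$, which is cocompact on $B_1$. With (\ref{time}) it follows that, uniformly on $B_1$, the quantities $S$, $T\psi$ and their first derivatives along the fibres are $O(a)$, while $m$ and $TT\psi$ are $O(a^2)$. Thus $\tilde C=C+O(\delta a)$ and $\tilde m=m+O(\delta a^2)$, and with $c_4$ independent of $\delta$
$$
\tilde Q(s,v)\geq Q(s,v)+\delta(\Delta\psi)s^2-c_4\delta\big(|K|s^2+\delta s^2+a|s||v|+a^2|v|^2\big).
$$
Now use (\ref{outer}), (\ref{laplace}) and $c_4a|s||v|\leq s^2/4+c_4^2a^2|v|^2$. For small $\delta$ we arrive at
$$
\tilde Q(s,v)\geq\tfrac12\delta s^2+\tfrac12c_1a^2|v|^2\quad\mbox{on }B_1.
$$
Outside $B_1$ we have $\tilde Q=Q$. Finally $\tilde S=O(a)$ on all of $B$, so $\eps\tilde S$ is bounded by (\ref{time}). Lemma \ref{criterion} applies.
\end{proof}
We first draw the conclusion for cusps.
\begin{thm}\label{thmcusp}
Let $\phi$ be a pseudo-Anosov map of $(\Sigma,Z)$. The mapping torus of $\phi|(\Sigma\setminus Z)$ has a complete metric of finite volume with $-1\leq\sec<0$ for which the fibration over a circle of suitable length is a Riemannian submersion.
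\end{thm}
\begin{proof}
Use cusps in Proposition \ref{global}. Then $t=\tau$, $T=Y$ and $\eps=1$, so $g_\rho$ descends to the quotient of $B$ by $\Phi$, which is the mapping torus. Its curvature is negative, and $t$ induces a Riemannian submersion onto $\RR/\ell\ZZ$. The fibres have bounded area, so the volume is finite. The ends lie in the cores. There $r\to-\infty$, and $dr$ is bounded for $g_\rho$ because $|Tr|\leq|V|$. Hence the metric is complete. Also $K$, $S$, $C$ and $m$ are bounded there, as $V$, $\hess f$ and $\hess G$ are. So the curvature is bounded, and it remains to rescale.
\end{proof}
With caps we obtain the main result.
\begin{thm}\label{mainthm}
Let $\Sigma$ be the closed oriented surface of genus two and $q\geq1$. The manifold $N=\Sigma^q\times\RR^q$ has a complete nonpositively curved metric of finite volume for which the projection $\pi$ onto the Euclidean space $\RR^q$ is a Riemannian submersion. For every singular Riemannian foliation $\F_0$ of $\RR^q$ the preimages of its leaves form a singular Riemannian foliation $\F$ of $N$. If $\F_0$ is proper, has compact leaves, has singular leaves, or has sections, then the same is true of $\F$. In the last case the sections are flat.
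\end{thm}
\begin{proof}
Apply Proposition \ref{global} with caps to the second surface of Example \ref{pa}. The function $t$ is a proper Riemannian submersion from $(B,g_\rho)$ onto $\RR$. So $B$ is complete, and the flow of $T$ identifies it with $\Sigma\times\RR$. The $\tilde h$-area of the fibres is periodic in $\tau$, hence bounded by a constant $c$, and
$$
\operatorname{vol}(B)\leq c\rho^2\int_{\RR}\frac{dt}{1+t^2}<\infty.
$$
Let $N=B^q$ be the Riemannian product and $\pi=(t,\ldots,t)$. This proves the first statement.\par
The integral curves of $T$ are geodesics. Their products foliate $N$ by complete totally geodesic flats which are orthogonal to the fibres and which $\pi$ maps isometrically onto $\RR^q$. The leaves of $\F$ are connected because the fibres are. Their tangent spaces are spanned by vector fields tangent to the fibres and by horizontal lifts of vector fields tangent to $\F_0$, so condition (1) of definition \ref{srf} holds. A geodesic normal to a leaf of $\F$ stays in one of the flats and projects to a geodesic normal to a leaf of $\F_0$. This gives (2). A section of $\F_0$ is an affine subspace, and its lift to any of the flats is a section of $\F$. The remaining claims hold because $\pi$ is a proper submersion.
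\end{proof}
\begin{remark}
The curvature in Theorem \ref{mainthm} is not bounded below. We do not know whether singular leaves can occur in finite volume under $-1\leq\sec\leq0$, or whether Theorem \ref{thmpinched} holds under $\sec\leq-1$ alone. We also leave open whether T\"oben's product decomposition on Hadamard manifolds extends to foliations without sections whose leaves are noncompact.
\end{remark}

\begin{thebibliography}{99}
\bibitem{as} U. Abresch, V. Schroeder, {\it Graph manifolds, ends of negatively curved spaces and the hyperbolic 120-cell space}, J. Differential Geom. {\bf 35} (1992), 299--336.
\bibitem{bgs} W. Ballmann, M. Gromov, V. Schroeder, {\it Manifolds of nonpositive curvature}, Progr. Math. 61, Birkh\"auser, 1985.
\bibitem{ct} J. W. Cannon, W. P. Thurston, {\it Group invariant Peano curves}, Geom. Topol. {\bf 11} (2007), 1315--1355.
\bibitem{eberlein} P. Eberlein, {\it Lattices in spaces of nonpositive curvature}, Ann. of Math. {\bf 111} (1980), 435--476.
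\bibitem{fujiwara} K. Fujiwara, {\it A construction of negatively curved manifolds}, Proc. Japan Acad. Ser. A {\bf 64} (1988), 352--355.
\bibitem{gw} D. Gromoll, G. Walschap, {\it Metric foliations and curvature}, Progr. Math. 268, Birkh\"auser, 2009.
\bibitem{lytchak} A. Lytchak, {\it Singular Riemannian foliations on spaces without conjugate points}, in: Differential Geometry (Santiago de Compostela, 2008), World Scientific, 2009, 75--82.
\bibitem{molino} P. Molino, {\it Riemannian foliations}, Progr. Math. 73, Birkh\"auser, 1988.
\bibitem{phan} T. T. Nguyen Phan, {\it On finite volume, negatively curved manifolds}, arXiv:1110.4087.
\bibitem{toeben} D. T\"oben, {\it Singular Riemannian foliations on nonpositively curved manifolds}, Math. Z. {\bf 255} (2007), 427--436.
\bibitem{zeghib} A. Zeghib, {\it Subsystems of Anosov systems}, Amer. J. Math. {\bf 117} (1995), 1431--1448.
\end{thebibliography}

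\end{document}
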